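# Ground state spin for random two-body interactions in a large shell

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $j$ be a positive integer or half-integer, and let $V=V_j$ be the irreducible representation of $\mathrm{SU}(2)$ of dimension $2j+1$. The states of $N$ identical particles of spin $j$ form a subspace $\mathcal H_N\subseteq V^{\otimes N}$. It is $\Lambda^NV$ when $2j$ is odd (fermions), and $\mathrm{Sym}^NV$ when $2j$ is even (bosons).

For $L=0,1,\dots,2j$, let $P^L$ be the orthogonal projection of $V\otimes V$ onto its summand $V_L$. The exchange of the two factors acts on $V_L$ by $(-1)^{2j-L}$. So for either statistics the spins available to a pair are the elements of $\mathcal L=\{L \text{ even}: 0\le L\le 2j\}$, and a rotationally invariant two-body Hamiltonian has the form
$$
H=\sum_{e}\ \sum_{L\in\mathcal L}c_L\,P^L_e. \tag{1}
$$
Here $e$ runs over the two-element subsets of $\{1,\dots,N\}$, and $P_e^L$ is $P^L$ acting on the factors in $e$. The *two-body random ensemble* of the shell is obtained by taking the $c_L$ to be independent standard Gaussian variables. We are interested in the total spin $J$ of the lowest eigenspace of $H$ on $\mathcal H_N$.

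For fixed even $N\ge4$, only a fraction $O(j^{-2})$ of the multiplets in $\mathcal H_N$ have spin zero. Nevertheless, Johnson, Bertsch and Dean [JBD] found numerically, in nuclear shell models, that random interactions give a ground state of spin zero most of the time. The same effect was then seen for bosons [BF1], and in the model (1) [MVZ], which has become the standard test case. To account for it is known as the problem of *spin-zero dominance*; see the surveys [ZAY], [ZV].

Several explanations have been proposed. Mulhall, Volya and Zelevinsky [MVZ] treat the coupling of angular momenta statistically. Kusnezov [K], and Bijker and Frank [BF2], analyse boson models of small spin in a mean field limit. Chau, Frank, Smirnova and Van Isacker [CFSV] compute the probabilities exactly in small shells where all eigenvalues are linear in the $c_L$. Papenbrock and Weidenmüller [PW] relate the effect to the spectral widths of the spin sectors. White, Volya, Mulhall and Zelevinsky [WVMZ] observe numerically that bosonic ground states are often made of clusters, quartets among them. As far as I know, the limit of $\mathbb P(J=0)$ as $j\to\infty$ has not been determined for any even $N\ge4$.

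Here we determine it for every even $N$, and identify the ground state. Set
$$
u=-\min_{L\in\mathcal L}c_L,\qquad k=\lfloor N/4\rfloor,
$$
and let $L_*$ be the spin at which the minimum is attained. Thus $u\sim\sqrt{2\log j}$ in probability, and $L_*$ is uniformly distributed on $\mathcal L$. Let $\omega$ be a unit invariant vector in $V_{L_*}\otimes V_{L_*}\subseteq V^{\otimes4}$. Define the *quartet multiplet* $\mathcal Q$ as the orthogonal projection to $\mathcal H_N$ of
$$
\mathbb C\,\omega^{\otimes k}\quad\text{if }N=4k,\qquad\qquad \omega^{\otimes k}\otimes V_{L_*}\quad\text{if }N=4k+2 .
$$

**Theorem 1.** *Fix an even integer $N\ge4$. As $j\to\infty$, the following hold for both fermions and bosons.*

1. *With probability tending to one, the lowest eigenspace of $H$ on $\mathcal H_N$ is an irreducible representation. Its spin is $0$ if $N\equiv0 \pmod 4$, and $L_*$ if $N\equiv 2\pmod 4$. In particular,*
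$$
\lim_{j\to\infty}\mathbb P(J=0)=\begin{cases}1&\text{if }N\equiv0\pmod4,\\ 0&\text{if }N\equiv2\pmod 4.\end{cases}
$$
2. *The difference between the orthogonal projections onto this eigenspace and onto $\mathcal Q$ tends to zero in norm, in probability.*
3. *The lowest eigenvalue satisfies, in probability,*
$$
E_0=-\frac N2\,u-\frac{N(N-2)+8k}{4u}+o\!\left(\frac1u\right).
$$

Some comments on the statement follow.

- When $N\equiv2\pmod4$, the ratio $J/2j$ converges in law to the uniform distribution on $[0,1]$. So in large shells an even particle number is not enough for spin-zero dominance.
- The pairs in the ground state have spin of order $j$. The singlets are formed by four particles, and pairing in the channel $L=0$ plays no role.
- The spin is decided by the term of order $1/u$, which is a variance. This agrees in spirit with [PW], but the variance is taken on the states of extreme pair energy and not on a whole spin sector.
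- The Theorem is asymptotic, with small parameter $(\log j)^{-1/2}$, and gives no estimate for shells of the size used in computations. It concerns one shell, equal variances and fixed $N$. The several-shell ensembles of [JBD] are not treated.

## 2. Examples

The first example isolates the mechanism, and the second shows which channels need separate treatment. Neither is used in the proof.

**Example 2.1.** Let $N=4$, and write $h_e=\sum_Lc_LP_e^L$. The operators $h_{12}$ and $h_{34}$ commute, and both equal $-u$ on $V_{L_*}\otimes V_{L_*}$. The symmetric part of this space contains every even spin up to $2L_*$, so the leading energy $-2u$ does not select a spin.

The other four pairs act as a perturbation. On $\mathcal H_4$ we have
$$
\mathbb E\,(h_{13}+h_{24})^2=2+2W,\qquad W=\sum_LP_{13}^LP_{24}^L .
$$
In a state of total spin zero two complementary pairs have equal spins, so $W=1$ and the variance takes its largest value, $4$. A formal second order calculation with the two groups $h_{13}+h_{24}$ and $h_{14}+h_{23}$ then suggests the energy $-2u-8/(2u)$. This is the value in Theorem 1.

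**Example 2.2.** Let $j$ be an even integer. In the state of three bosons with total spin $3j$, every pair has spin $2j$. In the state with total spin $0$, every pair has spin $j$. Hence
$$
\|P_{12}^{2j}P_{13}^{2j}\|=\|P_{12}^{j}P_{13}^{j}\|=1 .
$$
In these channels, overlapping pairs can have sharp spins simultaneously. We shall see that this is impossible for most other channels.

## 3. Preliminaries

We gather here the estimates on angular momentum and on random matrices that will be needed. Write $\mathbf S_a$ for the spin operator of the $a$-th factor, and set
$$
\kappa(L)=\min\{L,\ |L-j|,\ 2j-L\}.
$$

The multiplicity space of $V_I$ in $V_j\otimes V_j\otimes V_s$ has an orthonormal basis indexed by the spin $L$ of the first two factors, with $|I-s|\le L\le\min(I+s,2j)$. In this basis $(\mathbf S_1-\mathbf S_2)\cdot\mathbf S_3$ is tridiagonal with zero diagonal. The entry $\alpha_L\geq 0$ linking $L-1$ to $L$ is given by
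$$
\alpha_L^2=\frac{\big((2j+1)^2-L^2\big)\big(L^2-(I-s)^2\big)\big((I+s+1)^2-L^2\big)}{4\,(4L^2-1)}. \tag{2}
$$
This is the standard formula for a scalar product of vector operators ([E], §7.1). The use of the resulting recursion to study recoupling coefficients goes back to [SG].

**Lemma 3.1.** *There is an absolute constant $C$ such that $\|P_{12}^{L_0}P_{13}^{L'}\|\le C\,\kappa(L_0)^{-1/30}$ for all $j$, $L_0$ and $L'$.*

*Proof.* Put $K=\kappa(L_0)$, which we may assume large. Fix the total spin $I$ of the three particles. In its multiplicity space the range of $P^{L'}_{13}$, if nonzero, is spanned by a unit eigenvector $(\psi_L)$ of
$$
2\,\mathbf S_1\cdot\mathbf S_3=(\mathbf S_1-\mathbf S_2)\cdot\mathbf S_3+(\mathbf S_1+\mathbf S_2)\cdot\mathbf S_3 .
$$
The last term is diagonal, and equals $-L(L+1)/2$ up to a constant. We have to bound $|\psi_{L_0}|$.

Let $s_-=|I-j|$ and $s_+=I+j$. By (2),
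$$
\alpha_L^2=(L-s_-)(s_++1-L)\,G(L),\qquad G(L)=\frac{\big((2j+1)^2-L^2\big)(L+s_-)(L+s_++1)}{4(4L^2-1)}\ge\frac{(2j-L)j}{16}.
$$
Index the basis by the distance $t$ from whichever of $s_\pm$ is nearer to $L_0$, and let $t_0$ correspond to $L_0$. The distance from $L_0$ to the other endpoint is at least $\min(I,j)\ge|L_0-j|$. Therefore, for $|t-t_0|\le K/2$, the entry linking $t-1$ to $t$ is $\sqrt{t\,g(t)}$, where
$$
g(t)=g(t_0)\big(1+O(|t-t_0|/K)\big),\qquad g(t_0)\ge c\,|L_0-j|\,(2j-L_0)\,j\ge \tfrac c2Kj^2 .
$$
After division by $\sqrt{g(t_0)}$, the diagonal entries at $t$ and $t_0$ differ by $O(|t-t_0|/\sqrt K)$.

Set $v_t=\psi_t\max(0,1-|t-t_0|/n)$, with $n$ chosen as follows.

- If $t_0\le K^{1/3}$, take $n=K^{1/3}$. Let $Z=\mathbf b+\mathbf b^*$ on $\ell^2(\mathbb N)$, where $(\mathbf bv)_t=\sqrt{t+1}\,v_{t+1}$. The off-diagonal entries, the diagonal entries and the cutoff contribute errors $O(n^{3/2}/K)$, $O(n/\sqrt K)$ and $O(n^{-1/2})$ to the eigenvalue equation.
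- If $t_0>K^{1/3}$, take $n=K^{1/6}$ and divide the equation also by $\sqrt{t_0}$. Let $Z$ be the sum of the two shifts on $\ell^2(\mathbb Z)$. The total error is $O(n/t_0+n/\sqrt K+1/n)$.

In both cases $\|v\|\le1$, and $\|(Z-x)v\|\le CK^{-1/6}$ for some real $x$.

The spectral measure of $Z$ at the basis vector $t_0$ gives mass at most $C\sqrt\delta$ to $[x-\delta,x+\delta]$. In the first case this holds because the Hermite functions are uniformly bounded. In the second case the measure is the arcsine law. Splitting $v$ spectrally along this interval, we get
$$
|\psi_{L_0}|=|v_{t_0}|\le C\delta^{1/4}+CK^{-1/6}/\delta .
$$
Take $\delta=K^{-2/15}$. Q.E.D.

On $V^{\otimes4}$, let $Q^J$ be the projection onto total spin $J$, and let $W=\sum_{L=0}^{2j}P^L_{13}P^L_{24}$. Then $W$ is the projection onto the kernel of
$$
Y=(\mathbf S_1+\mathbf S_3)^2-(\mathbf S_2+\mathbf S_4)^2=Y_1+Y_2,
$$
where
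$$
Y_1=(\mathbf S_1-\mathbf S_2)\cdot(\mathbf S_3+\mathbf S_4),\qquad Y_2=(\mathbf S_3-\mathbf S_4)\cdot(\mathbf S_1+\mathbf S_2).
$$
Denote by $L_1,L_2$ the spins of the pairs $12$ and $34$. The operator $Y_i$ changes $L_i$ by $\pm1$ and preserves the other pair spin.

**Lemma 3.2.**

(a) *If $\kappa(L_1)$, $\kappa(L_2)$ and $J$ all tend to infinity, then $\|W\,P_{12}^{L_1}P_{34}^{L_2}Q^J\|\to0$.*

(b) *We have $\|Y_iQ^J\|\le6jJ$. If $1\le J\le L\le(2-\epsilon)j$ and $v$ is in the range of $P_{12}^LP_{34}^LQ^J$, then $\|Yv\|\ge\frac12\sqrt\epsilon\,jJ\,\|v\|$.*

*Proof.* The multiplicity space of $V_J$ has an orthonormal basis indexed by the pairs $(L_1,L_2)$ in $[0,2j]^2$ for which the three numbers
$$
L_1+L_2-J,\qquad J+L_1-L_2,\qquad J+L_2-L_1 \tag{3}
$$
are nonnegative. The entries of $Y_1$ are given up to sign by (2), with $(L,s,I)=(L_1,L_2,J)$, and symmetrically for $Y_2$. With the usual phase convention, the entries of each $Y_i$ have constant sign ([E], §7.1 and Table 5). Multiplying the basis vectors by $(-1)^{L_i}$ if necessary, we take them positive. Each of the numbers (3) occurs once as a factor of the square of an entry, evaluated at the end of the link where it is larger.

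Suppose (a) fails. Then there is a sequence of unit vectors in $\ker Y$ whose coordinates at $(L_1,L_2)$ stay away from zero. The sum of any two of the numbers (3) tends to infinity. So along a subsequence either all three tend to infinity, or one is constant and the other two tend to infinity. All remaining linear factors in (2) tend to infinity.

Translate $(L_1,L_2)$ to a fixed lattice point, rescale $Y$, and pass to a weak limit. We obtain a nonzero square summable solution of $Y_\infty v=0$, where
$$
Y_\infty=a\,(U_1+U_1^*)+b\,(U_2+U_2^*)\ \text{ on }\mathbb Z^2,\qquad\text{or}\qquad Y_\infty=a\,(\mathbf b+\mathbf b^*)+b\,(\mathbf bU+\mathbf b^*U^*)\ \text{ on }\mathbb N\times\mathbb Z .
$$
Here $U_1,U_2,U$ are shifts, $a,b\geq 0$ and $\max(a,b)=1$.

The first operator has a Fourier multiplier that is nonzero almost everywhere, so it has no such solution. For the second, take the Fourier transform in the $\mathbb Z$ variable. This gives
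$$
z\sqrt{t+1}\,v_{t+1}+\bar z\sqrt t\,v_{t-1}=0,\qquad z=a+be^{i\theta},
$$
with $z\neq0$ for almost every $\theta$. The odd terms vanish and $|v_{2t}|^2\asymp t^{-1/2}|v_0|^2$, so again there is no nonzero square summable solution. This proves (a).

For (b), note that $(\mathbf S_1-\mathbf S_2)\cdot(\mathbf S_1+\mathbf S_2)=0$. Hence $Y_1=(\mathbf S_1-\mathbf S_2)\cdot\sum_a\mathbf S_a$, and likewise for $Y_2$, which gives the upper bound. By (2), the component of $Yv$ with pair spins $(L-1,L)$ has squared norm
$$
\frac{\big((2j+1)^2-L^2\big)(2L-J)(2L+J+1)\,J(J+1)}{4(4L^2-1)}\,\|v\|^2\ge\frac\epsilon4j^2J^2\|v\|^2 .
$$
Q.E.D.

We regard two-element sets as edges of a complete graph. Two edges are *adjacent* if they have exactly one common vertex. A *matching* is a possibly empty set of disjoint edges.

**Lemma 3.3.** *Let $R_e$ be orthogonal projections indexed by the edges of a fixed complete graph. Suppose that they commute for disjoint edges, and that $\|R_eR_f\|\le\eta$ for adjacent edges. For a matching $M$, set*
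$$
R_M=\prod_{e\in M}R_e,\qquad\Pi_M=\sum_{M'\supseteq M}(-1)^{|M'\setminus M|}R_{M'},
$$
*the sum being over matchings. Then $\sum_M\Pi_M=1$, and*
$$
R_e\Pi_M=\Pi_M\ \ (e\in M),\qquad R_e\Pi_M=O(\eta)\ \ (e\notin M),\qquad\Pi_M\Pi_{M'}=\delta_{MM'}\Pi_M+O(\eta).
$$
*Consequently, up to errors $O(\eta)\|v\|^2$,*
$$
\|v\|^2=\sum_M\|\Pi_Mv\|^2,\qquad\sum_e\|R_ev\|^2=\sum_M|M|\,\|\Pi_Mv\|^2 . \tag{4}
$$

*Proof.* The identity $\sum_M\Pi_M=1$ is inclusion-exclusion, and the case $e\in M$ is immediate. Let $e\notin M$. In $R_e\Pi_M$, the terms for which $M'$ contains an edge adjacent to $e$ are $O(\eta)$. The others cancel in pairs $M'$, $M'\cup\{e\}$.

If $M\neq M'$, some edge belongs to exactly one of them, whence $\Pi_M\Pi_{M'}=O(\eta)$. The remaining statements follow on inserting $\sum_M\Pi_M=1$. Q.E.D.

Finally, we recall two inequalities for $d\times d$ matrices ([T2], Theorems 5.1.1 and 4.1.1). If $Z_i$ are independent positive semidefinite matrices of norm at most $\rho$, then
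$$
\mathbb E\Big\|\sum Z_i\Big\|\le2\,\Big\|\sum\mathbb EZ_i\Big\|+\rho\log d. \tag{5}
$$
If $Z_i$ are fixed matrices and $\varepsilon_i$ are independent uniform signs, then $\mathbb E\|\sum\varepsilon_iZ_i\|\le\sqrt{2w\log 2d}$, where $w$ is the larger of $\|\sum Z_iZ_i^*\|$ and $\|\sum Z_i^*Z_i\|$.

We use the latter in the following form, obtained by symmetrization. Let $P_i$ be mutually orthogonal projections, let $F,F'$ be fixed matrices, and let $\xi_i$ be independent centered variables with $|\xi_i|\le\tau$. Then
$$
\mathbb E\Big\|F\Big(\sum\xi_iP_i\Big)F'\Big\|\le C\tau\sqrt{\log2d}\,\Big(\|F\|\max_i\|P_iF'\|+\|F'\|\max_i\|FP_i\|\Big). \tag{6}
$$

## 4. Proof of Theorem 1

From now on $N=2r$ is fixed, and constants may depend on it. We use (1) to define $H$ on all of $V^{\otimes N}$. Set
$$
\lambda=\log j,\qquad K_1=\lambda^{60},\qquad K=\lambda^{2100},\qquad p=K^{-2},\qquad\eta=\lambda^{-3}.
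$$
Define $T$ by $\mathbb P(|c_L|>T)=p$, so that $T=O(\sqrt{\log\lambda})$. Let $A=\{L\in\mathcal L:|c_L|>T\}$. We separate the large couplings from the others by setting
$$
R_e=\sum_{L\in A}P_e^L,\qquad X_e=\sum_{L\in A}c_LP_e^L,\qquad B_e=\sum_{L\in\mathcal L\setminus A}c_LP_e^L .
$$
Thus
$$
H+ru=D+B,\qquad D=ru+\sum_eX_e,\qquad B=\sum_eB_e,\qquad\|B\|\le CT .
$$
For edges $f,g$, put $\Gamma_{fg}=\sum_{L\in\mathcal L}P_f^LP_g^L$ if they are equal or disjoint, and $\Gamma_{fg}=0$ if they are adjacent.

**Proposition 4.1.** *With probability tending to one, $\kappa(L)\ge K$ for all $L\in A$, and the following estimates hold. If $e$ and $g$ are both adjacent to $f$ (possibly $e=g$), then*
$$
\max_{0\le L\le2j}\|R_eP_f^L\|\le\eta,\qquad\|R_eR_f\|\le\eta,\qquad\|R_eB_fR_g\|\le\eta. \tag{7}
$$
*If $M,M'$ are perfect matchings, $f\notin M$ and $g\notin M'$, then*
$$
\big\|R_M\,(B_fB_g-\Gamma_{fg})\,R_{M'}\big\|\le\lambda^{-1/2}. \tag{8}
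$$

*Proof of Proposition 4.1.* The probability that $A$ meets $\{\kappa<K\}$ is $O(Kp)=o(1)$. We condition on the complementary event, which leaves the $c_L$ independent and symmetric. By Markov's inequality, it suffices to bound expectations. All matrices below have $\log d=O(\lambda)$. The decoupling steps are those commonly used for random submatrices [BT], [T1].

By Lemma 3.1, $\|P_e^{L'}P_f^L\|\le C\lambda^{-70}$ whenever $\kappa(L')\ge K$. Let $\nu=\max_L\|R_eP_f^L\|$. Then
$$
\nu^2=\Big\|\sum_{L'\in A}\ \sum_LP_f^LP_e^{L'}P_f^L\Big\|,
$$
and (5) gives $\mathbb E\nu^2\le2p+C\lambda^{-139}$. In particular $\mathbb E\nu\le C\lambda^{-69}$.

Next we expand $R_eR_f$. The diagonal part $\sum_{L\in A}P^L_eP^L_f$ has norm at most $C\lambda^{-70}$, because its terms have mutually orthogonal ranges and so do their adjoints. The rest equals $4\,\mathbb E_S\,R_e^SR_f^{S^c}$, where $S$ is a uniform random subset of $\mathcal L$ and a superscript restricts the range of summation. For fixed $S$ the two factors are independent. Applying (5) to $R_e^SR_f^{S^c}R_e^S$, conditionally on $A\cap S$, we get
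$$
\mathbb E\|R_e^SR_f^{S^c}\|^2\le2p+C\lambda\,\mathbb E\nu^2 .
$$
Hence $\mathbb E\|R_eR_f\|\le C\lambda^{-69}$.

Now condition on $A$. The remaining couplings are independent, centered and bounded by $T$. By (6), the conditional expectation of $\|R_eB_fR_g\|$ is at most $CT\sqrt\lambda\,\nu$. This proves (7).

To prove (8), observe that
$$
\|P_f^LR_M\|\le\nu\qquad\text{for every edge }f,\text{ every perfect matching }M\text{ and every }L\notin A. \tag{9}
$$
Indeed, either $f\in M$ and the product vanishes, or $f$ is adjacent to an edge of $M$. So with an error $O(T^2K_1\nu)$ we may restrict the sums defining $B_f$ and $B_g$ to
$$
\mathcal G=\{L\in\mathcal L\setminus A:\ \kappa(L)\ge K_1\}.
$$
For $L\in\mathcal G$ and adjacent $f,g$, Lemma 3.1 gives $\|P_f^LP_g^{L'}\|\le C\lambda^{-2}$.

The off-diagonal part of $B_fB_g$ vanishes if $f=g$. Otherwise it is $4\,\mathbb E_S\,B_f^SB_g^{S^c}$. Apply (6) to the couplings in $S$. It bounds the expectation of $\|R_MB_f^SB_g^{S^c}R_{M'}\|$ over these couplings by
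$$
CT\sqrt\lambda\,\Big(T\nu+\max_{L\in\mathcal G}\|P_f^LB_g^{S^c}R_{M'}\|\Big).
$$
If $f,g$ are disjoint, the maximum is at most $T\nu$, by (9). If they are adjacent, we apply (6) again, to the direct sum over $L\in\mathcal G$. The maximum then has expectation at most $CT\sqrt\lambda\,(\nu+\lambda^{-2})$. In all cases the off-diagonal part contributes $O(T^2/\lambda)$ in expectation.

The diagonal part is $\sum_{L\in\mathcal G}c_L^2P_f^LP_g^L$. For adjacent edges it has norm $O(T^2\lambda^{-2})$. For equal or disjoint edges, the $P_f^LP_g^L$ are mutually orthogonal projections. By (6) and (9), we may then replace $c_L^2$ by its conditional mean $1+O(pT^2)$, at an expected cost $O(T^2\sqrt\lambda\,\nu)$. Since $f\notin M$, extending the sum from $\mathcal G$ to $\mathcal L$ costs at most $\|R_eR_f\|+CK_1\nu$, where $e\in M$ is adjacent to $f$.

The total expected error is $O(T^2/\lambda)$, and (8) follows. Q.E.D.

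We also need some facts about the smallest couplings. With probability tending to one,
$$
\sqrt\lambda\le u\le\max_L|c_L|\le2\sqrt\lambda. \tag{10}
$$
For $\epsilon>0$, consider the further conditions
$$
L_*\le(2-\epsilon)j,\qquad c_L+u\ge\frac\epsilon u\ \ (L\ne L_*),\qquad\sum_{L\in\mathcal L}e^{-2u(c_L+u)}\le\frac1\epsilon. \tag{11}
$$
The lower limit of their probability, as $j\to\infty$, tends to one as $\epsilon\to0$. For the first condition this is clear.

For the other two, define $u_0>0$ by $|\mathcal L|\,e^{-u_0^2/2}=\sqrt{2\pi}\,u_0$. The points $y_L=u_0(c_L+u_0)$ have intensity $e^{y-y^2/2u_0^2}dy$. On every half-line $(-\infty,x]$ they converge to the Poisson process of intensity $e^ydy$. So their minimum is tight, $u/u_0\to1$, and the gap above the minimum has a limit law with no atom at zero. Moreover $\sum_{y_L\ge-x}e^{-3y_L/2}$ has bounded expectation for each $x$, which gives the last condition.

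It is therefore enough to prove the conclusions of the Theorem along an arbitrary sequence $j\to\infty$ of *deterministic* couplings satisfying (10), (11) with a fixed $\epsilon$, and the conclusions of Proposition 4.1. We fix such a sequence. Note that $L_*\in A$ for large $j$.

Let $\Pi_M$ be associated with the $R_e$ as in Lemma 3.3. Since $X_e=X_eR_e\ge-u$, for every matching $M$ we have
$$
\Pi_MD=D_M\Pi_M+O(u\eta),\qquad D_M:=ru+\sum_{e\in M}X_e\ \ge\ (r-|M|)\,u, \tag{12}
$$
and $D_M$ commutes with $\Pi_M$. In particular $D\ge-O(u\eta)$.

If $M$ is perfect, then $\Pi_M=R_M$ and $D_M=\sum_{e\in M}(X_e+u)$. For perfect $M,M'$ and any edge $f$, (7) and $B_fR_f=0$ give
$$
R_{M'}B_fR_M=O(\eta). \tag{13}
$$
Furthermore, if $M$ is perfect and $f\notin M$, then
$$
D\,B_fR_M=B_f\,(2u+D_{M,f})\,R_M+O(uT\eta),\qquad D_{M,f}:=\sum_{g\in M,\ g\cap f=\emptyset}(X_g+u). \tag{14}
$$
To see this, consider $X_gB_fR_M$. It vanishes if $g=f$, and it is $O(u\eta)$ if $g$ is adjacent to $f$, by (7). If $g$ is disjoint from $f$, it equals $B_fX_gR_M$, which is $O(uT\eta)$ unless $g\in M$. Exactly $r-2$ edges of $M$ are disjoint from $f$, and (14) follows.

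In what follows, sums over $M$ run over perfect matchings. Let a permutation $\sigma$ act on $V^{\otimes N}$ by $\tilde\sigma=\mathrm{sgn}(\sigma)^{2j}\sigma$, so that $\mathcal H_N$ is the space of fixed vectors. Call a family $(\phi_M)$ *admissible* if
$$
R_M\phi_M=\phi_M,\qquad\tilde\sigma\phi_M=\phi_{\sigma M},\qquad\sum_M\|\phi_M\|^2=1+o(1).
$$
Then $\phi=\sum_M\phi_M$ belongs to $\mathcal H_N$ and has norm $1+o(1)$.

For a four-element set $q$, write $q\prec M$ if $q$ is the union of two edges of $M$. Let $Q_q^J$ be the projection onto spin $J$ of the particles in $q$. For an edge $f\subset q$, set
$$
W_{q,f}=\sum_{L=0}^{2j}P_f^LP_{q\setminus f}^L,\qquad\phi_{q,f}=\sum_{M:\ q\prec M,\ f\notin M}\phi_M .
$$

**Lemma 4.1.** *For an admissible family,*
$$
\|B\phi\|^2=\frac{N(N-2)}2+\mathcal W+o(1),\qquad\mathcal W:=\sum_q\sum_{f\subset q}\|W_{q,f}\,\phi_{q,f}\|^2 .
$$

*Proof of Lemma 4.1.* Let $\phi^f=\sum_{M\not\ni f}\phi_M$. Then $B_f\phi=B_f\phi^f$, so by (8)
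$$
\|B\phi\|^2=\sum_{f,g}\langle\phi^f,\Gamma_{fg}\phi^g\rangle+o(1).
$$
The transposition of the vertices of $f$ permutes the matchings that do not contain $f$. Hence the pair $f$ has even spin in $\phi^f$. The terms with $f=g$ therefore add up to
$$
\sum_f\|\phi^f\|^2=\binom N2-r+o(1)=\frac{N(N-2)}{2}+o(1).
$$
For the same reason, if $f,g$ are disjoint with union $q$, the corresponding term is $\langle W_{q,f}\phi^f,W_{q,f}\phi^g\rangle$.

If $q\not\prec M$, some $e\in M$ is adjacent to one of $f,g$ and disjoint from the other. Decomposing according to the spin of the latter pair, we get $\|W_{q,f}R_e\|\le\eta$ from (7). If $q\prec M$, then $f\in M$ if and only if $g\in M$. So both vectors in the scalar product equal $W_{q,f}\phi_{q,f}+O(\eta)$. Q.E.D.

Set $Q_q=\sum_{J\le\lambda}Q_q^J$. If $q\prec M$, each $Q_q^J$ commutes with $R_M$. Suppose that $q,q'\prec M$ share exactly one edge of $M$, and fix the spins $L_1,L_2,L_3\in A$ of the three pairs involved, $L_1$ being that of the common pair. By Schur's lemma, the partial traces of $Q_q$ and $Q_{q'}$ on $V_{L_1}$ are scalar. On $V_{L_1}\otimes V_{L_2}\otimes V_{L_3}$ we thus have
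$$
\|Q_qQ_{q'}\|^2\le\mathrm{tr}\,(Q_qQ_{q'})\le\frac{(\lambda+1)^4}{2L_1+1}\le\frac{(\lambda+1)^4}{K}=o(1). \tag{15}
$$
So on the range of $R_M$, Lemma 3.3 applies to the projections $Q_q$ with $q\prec M$, and also to the $Q_q^0$. The vertices of the graph are now the $r$ edges of $M$, and its largest matchings have $k$ elements. We call these largest matchings the *groupings* of $M$. By (4), for an admissible family,
$$
\mathcal N:=\sum_M\sum_{q\prec M}\|Q_q\phi_M\|^2\le k+o(1). \tag{16}
$$

Let $P^*_M=\prod_{e\in M}P_e^{L_*}$. For a grouping $G$ of $M$, let $\mathcal F_{M,G}$ be the range of $P_M^*\prod_{q\in G}Q_q^0$. This is an irreducible representation, of spin $0$ if $N=4k$ and of spin $L_*$ if $N=4k+2$. The spaces $\mathcal F_{M,G}$ are permuted transitively by the symmetric group, and each projects onto $\mathcal Q$.

Write $\mathcal E=E_0+ru$.

**Lemma 4.2.** *We have $2u\,\mathcal E\le-\frac12N(N-2)-4k+o(1)$.*

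*Proof of Lemma 4.2.* Choose a unit vector $\chi$ in one of the spaces $\mathcal F_{M,G}$. It is fixed by $\tilde\sigma$ for every $\sigma$ stabilizing $(M,G)$. Indeed, $L_*$ is even, $\omega$ is symmetric under the exchange of its two pairs, and all quartets are in the same state.

The orbit of $\chi$ therefore consists of one vector $\chi_{M,G}$ for each $(M,G)$. These vectors are orthonormal up to $o(1)$, by (7) and (15). If $m$ is their number, the family $\phi_M=m^{-1/2}\sum_G\chi_{M,G}$ is admissible, and $D_M\phi_M=D_{M,f}\phi_M=0$.

For $q\prec M$, the vector $Q_q^0\chi_{M,G}$ equals $\chi_{M,G}$ if $q\in G$, and is $o(1)$ otherwise. Also $W_{q,f}\ge Q_q^0$, since two spins that couple to zero are equal. Each $q\prec M$ contains four edges not in $M$. Hence
$$
\mathcal W\ge4\sum_M\sum_{q\prec M}\|Q_q^0\phi_M\|^2+o(1)=4k+o(1).
$$

Now take $\theta=\phi-B\phi/2u$. This vector lies in $\mathcal H_N$ and has norm $1+o(1)$. By (12), (13) and (14),
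$$
D\phi=O(u\eta),\qquad\langle\phi,B\phi\rangle=O(\eta),\qquad DB\phi=2uB\phi+O(uT\eta).
$$
It follows that
$$
\langle\theta,(D+B)\theta\rangle=-\frac{\|B\phi\|^2}{2u}+O\!\left(\frac{T^3}{u^2}\right).
$$
Since $T^3/u\to0$, Lemma 4.1 gives the statement. Q.E.D.

For the converse estimate, let $\psi\in\mathcal H_N$ be any unit ground state, and from now on let $\phi_M=R_M\psi$.

**Lemma 4.3.** *This family is admissible and $\|\psi-\phi\|\to0$. Moreover, with $\Delta=\sum_M\langle\phi_M,D_M\phi_M\rangle\ge0$,*
$$
\big(1+o(1)\big)\,2u\,\mathcal E=2u\Delta-\|B\phi\|^2+o(1). \tag{17}
$$

*Proof of Lemma 4.3.* We have $(D+B)\psi=\mathcal E\psi$. By Lemma 4.2 and the lower bound on $D$, $|\mathcal E|\le CT$. So $\|D\psi\|\le CT$, and (12) gives $\|D_M\Pi_M\psi\|\le CT$ for every matching $M$, perfect or not. Consequently
$$
\|\psi-\phi\|\le CT/u,\qquad\|D_{M,f}\phi_M\|\le\|D_M\phi_M\|\le CT\quad(M\text{ perfect}).
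$$
In particular the family is admissible.

Let $\xi=B\phi$ and $\zeta=\sum_M\sum_{f\notin M}B_fD_{M,f}\phi_M$. Then $\|\xi\|\le CT$ and $\|\zeta\|\le CT^2$. By (14),
$$
D\xi=2u\xi+\zeta+O(uT\eta).
$$
By (13), the scalar products of $\xi$ and $\zeta$ with $\phi$ are $O(T\eta)$. Therefore $\langle\xi,\psi\rangle=O(T^2/u)$ and $\langle\zeta,\psi\rangle=O(T^3/u)$. Pairing the eigenvalue equation with $\xi$ now gives
$$
2u\,\langle\xi,\psi\rangle+\|\xi\|^2=O(T^3/u).
$$
Pairing it with $\phi$, and using (12), gives
$$
\mathcal E\sum_M\|\phi_M\|^2=\Delta+\langle\xi,\psi\rangle+O(u\eta).
$$
These two relations imply (17). Q.E.D.

Lemmas 4.1, 4.2 and 4.3 together yield
$$
2u\Delta+4k\le\mathcal W+o(1). \tag{18}
$$
Since $\mathcal W$ is bounded, so is $u\Delta$.

**Claim 4.1.** *If $q\prec M$, $f\subset q$ and $f\notin M$, then $\|W_{q,f}(1-Q_q)\phi_M\|\to0$.*

*Proof of Claim 4.1.* Fix $\Lambda>0$, and let $A_\Lambda=\{L\in A:c_L+u\le\Lambda/u\}$. By (11), this set has at most $e^{2\Lambda}/\epsilon$ elements. Decompose $\phi_M$ according to the spins $L_1,L_2$ of the two edges of $M$ in $q$.

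The part with $(L_1,L_2)\notin A_\Lambda^2$ has squared norm at most $u\Delta/\Lambda=O(1/\Lambda)$. The other part has a bounded number of terms. Each of them contributes $o(1)$ by Lemma 3.2(a), since $\kappa(L_i)\ge K$, and since $W_{q,f}$ preserves the spin $J>\lambda$ of $q$. Now let $\Lambda\to\infty$. Q.E.D.

For fixed $q$, the vectors $Q_q\phi_M$ with $q\prec M$ are mutually orthogonal up to $O(\eta)$. The Claim therefore gives
$$
\mathcal W=4\,\mathcal N-\mathcal Z+o(1),\qquad\mathcal Z:=\sum_q\sum_{f\subset q}\|(1-W_{q,f})\,Q_q\,\phi_{q,f}\|^2 .
$$
Thus (18) becomes $2u\Delta+4(k-\mathcal N)+\mathcal Z\le o(1)$. In view of (16), we conclude that
$$
u\Delta\to0,\qquad\mathcal N\to k,\qquad\mathcal Z\to0. \tag{19}
$$
In particular $\mathcal W\to4k$. Together with (17) and Lemma 4.1, this proves the third statement of the Theorem.

By the gap condition in (11), $\|(1-P_M^*)\phi_M\|^2\le u\Delta/\epsilon\to0$. We may therefore replace each $\phi_M$ by $P_M^*\phi_M$. This changes $\phi$, $\mathcal N$ and $\mathcal Z$ by $o(1)$.

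**Claim 4.2.** *If $q\prec M$, then $\|(Q_q-Q_q^0)\phi_M\|\to0$.*

*Proof of Claim 4.2.* Fix $q$, an edge $f\subset q$, and $1\le J\le\lambda$. Let $Y$ be the difference of the squared spin operators of $f$ and $q\setminus f$. Write
$$
v=Q_q^J\phi_{q,f}=\sum v_M,\qquad v_M=Q_q^J\phi_M,
$$
the sum being over those $M$ with $q\prec M$ and $f\notin M$.

For each such $M$, label the vertices of $q$ so that $12,34\in M$ and $f=13$. Then $Yv_M=Y_1v_M+Y_2v_M$. Each summand has norm at most $6jJ\|v_M\|$, and is fixed by $R_e$ for all but one of the edges $e\in M$.

Two distinct perfect matchings differ along an alternating cycle of length at least four. They still contain a pair of adjacent edges after one edge is removed from each. So by (7), for $M\neq M'$,
$$
|\langle Yv_M,Yv_{M'}\rangle|\le C\eta\,j^2J^2\,\|v_M\|\,\|v_{M'}\| .
$$
Since $J\le L_*\le(2-\epsilon)j$, Lemma 3.2(b) now gives
$$
\Big(\frac\epsilon4-C\eta\Big)j^2J^2\sum\|v_M\|^2\le\|Yv\|^2\le144\,j^2J^2\,\|(1-W_{q,f})v\|^2 .
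$$
Divide by $j^2J^2$, sum over $J$, and use $\mathcal Z\to0$. Q.E.D.

By (19) and Claim 4.2, $\sum_M\sum_{q\prec M}\|Q_q^0\phi_M\|^2\to k$. Apply (4) to the projections $Q_q^0$. It shows that the components of $\phi_M$ corresponding to matchings with fewer than $k$ elements tend to zero. Hence
$$
\psi=\sum_M\ \sum_{G}\ \Big(\prod_{q\in G}Q_q^0\Big)\phi_M+o(1),
$$
where $G$ runs over the groupings of $M$, and each summand lies in $\mathcal F_{M,G}$. Projecting to $\mathcal H_N$, we find that the distance from $\psi$ to $\mathcal Q$ tends to zero.

The unit ground state $\psi$ was arbitrary for each $j$, so this convergence is uniform in $\psi$. For large $j$, the orthogonal projection from the lowest eigenspace to $\mathcal Q$ is thus injective. It is equivariant, and $\mathcal Q$ is a quotient of an irreducible representation, so it is an isomorphism. This proves the first two statements, and completes the proof of Theorem 1. Q.E.D.
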